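# Theorem B and the Levi problem in several quaternionic variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the smoothly bounded domains in $\mathbb H^n$, $n\ge2$, on which the $k$-Cauchy–Fueter complex is exact. They are the domains satisfying an explicit Levi condition that does not depend on $k$. Equivalently, their monogenic hull is pseudoconvex. All such domains are domains of $k$-regularity. We also show that the quaternionic Levi problem has a negative answer: some bounded domain with real-analytic boundary is locally a domain of regularity, yet all its regular functions extend to a larger domain.

## 1. Introduction

The $k$-Cauchy–Fueter complexes, $k\ge0$, are the quaternionic counterparts of the Dolbeault complex. We recall them in §2 and write $H^j_k(U)$ for their cohomology on an open set $U\subset\mathbb H^n$. Elements of $H^0_k(U)$ are called *$k$-regular*. For $k=1$ these are Fueter's regular, or monogenic, functions. The vanishing of $H^1_k(U)$ means that the inhomogeneous equation is solvable for all compatible data.

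Two problems are basic to the subject (see [W3, W4]).

1. On which domains is the complex exact?
2. Which domains are domains of $k$-regularity? In particular, is this a local property of the boundary, as it is for domains of holomorphy (the Levi problem)?

### Previous results

The complex is exact on $\mathbb H^n$ and on convex domains; see [CSSS, W1, LZ2]. For $n=1$ more is known:

- $H^1_k$ is finite-dimensional for forms smooth up to the boundary of a smoothly bounded domain [CMW].
- Wang proved an $L^2$ vanishing theorem on "$k$-pseudoconvex" domains [W2].
- Li and Zhang proved that $H^1_2(U)=0$ if and only if $H^3(U;\mathbb R)=0$ [LZ1].

For $n\ge2$, Wang proved that quaternionic linearly convex domains are domains of $k$-regularity [W4]. Li and Zhang extended $k$-regular functions from a hyperplane, assuming a cohomology vanishing that they verify for convex domains [LZ2]. I know of no earlier characterization for either problem when $n\ge2$.

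Salač [Sa] introduced the monogenic hull $\mathcal H(U)\subset\mathbb C^{2n\times2}$, to which monogenic functions extend holomorphically. He announced, for later papers, that a quaternionic plurisubharmonic exhaustion implies $H^1_1(U)=0$ and characterizes domains of monogenicity. He also announced that $U$ is such a domain exactly when $\mathcal H(U)$ is a domain of holomorphy. We shall see that these statements need correction.

### New results

Regard $\mathbb H^n$ as a right vector space. Each $I\in\mathbb S=\{I\in\mathbb H:I^2=-1\}$ defines a complex structure $v\mapsto vI$. Let $U=\{\rho<0\}$ have $C^\infty$ boundary, with $d\rho\ne0$ on $\partial U$. For $p\in\partial U$ put
$$T^{\mathbb H}_p=\{v: d\rho_p(va)=0\text{ for all }a\in\mathbb H\},$$
$$\mathcal L_{p,I}(v)=\rho''_p(v,v)+\rho''_p(vI,vI)\qquad(v\in T^{\mathbb H}_p).$$
This is a Hermitian form on $(T_p^{\mathbb H},I)\cong\mathbb C^{2n-2}$. Call $U$ **totally pseudoconvex** if $\mathcal L_{p,I}\ge0$ for all $p\in\partial U$ and all $I\in\mathbb S$.

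Convex and quaternionic linearly convex smooth domains have this property. So do thin tubes around closed submanifolds of $\mathbb R^n\subset\mathbb H^n$, since the squared distance is strictly $I$-plurisubharmonic there for all $I$.

**Theorem 1.** *Let $n\ge2$ and let $U\subset\mathbb H^n$ be a bounded domain with smooth boundary. The following are equivalent.*

* (a) *$U$ is totally pseudoconvex.*
* (b) *$H^j_k(U)=0$ for all $j\ge1$ and all $k\ge0$.*
* (c) *For some $k\ge0$, the spaces $H^j_k(U)$, $j\ge1$, are all finite-dimensional.*
* (d) *$\mathcal H(U)$ is a pseudoconvex open subset of $\mathbb C^{4n}$.*

*If these hold, then for every $k$ the domain $U$ is a domain of $k$-regularity. Moreover, for each quaternionic affine subspace $\Lambda$, every $k$-regular function on $U\cap\Lambda$ extends to a $k$-regular function on $U$.*

The cohomological part follows from a more general result. Let $b_i$ denote the $i$-th Betti number.

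**Theorem 2.** *Let $n\ge1$ and $q,k\ge0$, and let $U\subset\mathbb H^n$ be a bounded domain with smooth boundary. Then $\dim H^j_k(U)<\infty$ for all $j>q$ if and only if every $\mathcal L_{p,I}$ has at most $q$ negative eigenvalues. In that case*
$$H^j_k(U)=0\quad(j\ge q+2),\qquad \dim H_k^{q+1}(U)=\binom{k+1}{2n+1}\,b_{2n+1+q}(U).$$

In the local extension problem, "all $I$" is replaced by "some $I$".

**Theorem 3.** *Let $n\ge2$, $k\ge0$, and let $\partial U$ be smooth near $p$.*

* (a) *If $\mathcal L_{p,I}$ has a negative eigenvalue for every $I$, then every $k$-regular function on $U$ extends across $p$.*
* (b) *If $\mathcal L_{p,I}>0$ for some $I$, then for some neighbourhood $V$ of $p$ there is a $k$-regular $f$ on $U\cap V$ with $|f(x)|\to\infty$ as $x\to p$.*

The local solutions in (b) cannot in general be made global.

**Theorem 4.** *Let $n\ge2$ and $0<\delta<1$. There is a bounded star-shaped domain $U\subset\mathbb H^n$ with real-analytic boundary such that:*

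* (a) *at each boundary point, $U$ is strictly pseudoconvex in the classical sense for all $I\in\mathbb S$ outside two antipodal caps of radius $\delta$ (depending on the point);*
* (b) *$U$ has a smooth exhaustion that is strictly subharmonic on every quaternionic affine line;*
* (c) *there is a domain $\widetilde U\supsetneq U$ to which every $k$-regular function on $U$ extends, for every $k$.*

By (a), the intersection of $U$ with a small ball about any boundary point is a domain of holomorphy for some $I$, hence a domain of $k$-regularity. **So being a domain of regularity is not a local property.** Also, "all $I$" in Theorem 1 cannot be relaxed to "all $I$ outside a small set", even for the conclusion about regularity. With the standard meaning of quaternionic plurisubharmonicity [Al], parts (b) and (c) disprove the characterization announced in [Sa].

Theorem 4 rests on a complete answer to Problem 2 for *balanced* domains, those with $Ua\subset U$ for all $a\in\mathbb H$ with $|a|\le1$. Let $\widehat U_I$ be the union of the polynomial hulls, for the structure $I$, of the compact subsets of $U$.

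**Theorem 5.** *Let $U$ be any balanced domain. Then $\widetilde U=\bigcap_{I}\widehat U_I$ is a balanced domain of $k$-regularity, and all $k$-regular functions on $U$ extend to it. Thus $U$ is a domain of $k$-regularity if and only if $U=\widetilde U$.*

No geometric description of arbitrary domains of regularity is claimed.

### Results quoted

Besides textbook material we use two theorems of Andreotti and Grauert [AG, Théorèmes 14 and 10].

**(AG1)** Suppose a complex $N$-manifold has a smooth exhaustion whose Levi form has at least $N-r+1$ positive eigenvalues outside a compact set. Then its coherent cohomology is finite-dimensional in degrees $\ge r$.

**(AG2)** Suppose the Levi form of a smooth boundary $\partial W$ has at least two negative eigenvalues at a point. Then the point has arbitrarily small neighbourhoods $Q$ such that $\mathcal O(Q)\to\mathcal O(Q\cap W)$ is bijective and $H^1(Q\cap W,\mathcal O)=0$.

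## 2. The complex and the twistor space

### 2.1. Definitions

Identify $\mathbb H$ with $\mathbb C^2$ by $\pi=\pi_0+\mathbf j\pi_1$, and likewise $\mathbb H^n$ with $\mathbb C^{2n}$. A point $x\in\mathbb H^n$ gives a $\mathbb C$-linear map $\pi\mapsto x\pi$, with matrix $(z_{Ab})$, where $0\le A<2n$ and $b=0,1$. A coordinate $\alpha+\mathbf j\beta$ of $x$ contributes the block $\left(\begin{smallmatrix}\alpha&-\bar\beta\\ \beta&\bar\alpha\end{smallmatrix}\right)$.

Let $\partial_{Ab}$ be the constant vector fields dual to the $z_{Ab}$. On functions with values in $\Lambda^\bullet=\Lambda^\bullet\mathbb C^{2n}$ put $d_b=\sum_A\omega^A\wedge\partial_{Ab}$, where $(\omega^A)$ is the standard basis. Then $d_0^2=d_1^2=d_0d_1+d_1d_0=0$.

The $k$-Cauchy–Fueter complex has terms $C^\infty(U,\mathcal V_j)$, where
$$\mathcal V_j=\mathbb C^{k-j+1}\otimes\Lambda^j\quad(j\le k),\qquad \mathcal V_j=\mathbb C^{j-k}\otimes\Lambda^{j+1}\quad(j>k).$$
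Its differentials are
$$(D_jf)_s=d_1f_s-d_0f_{s+1}\ \ (j<k),\qquad D_k=d_0d_1,\qquad (D_jf)_s=d_1f_s-d_0f_{s-1}\ \ (j>k).$$
Components are numbered from $0$, and missing components are zero. Up to a choice of bases this is the complex of [W1, W3]. For $k=1$, $D_0f=0$ is Fueter's system for $f_0+\mathbf jf_1$.

We need two elementary facts.

**(F1)** Each component $\phi$ of a $k$-regular function satisfies $d_0d_1\phi=0$, that is, $(\partial_{A0}\partial_{B1}-\partial_{A1}\partial_{B0})\phi=0$. By the chain rule, $\phi$ is harmonic on every quaternionic affine line. In particular it is harmonic and real-analytic.

**(F2)** Let $I=\pi i\pi^{-1}$. The map $x\mapsto x\pi$ is a complex-linear isomorphism $(\mathbb H^n,I)\to(\mathbb H^n,i)$. So an $I$-holomorphic function $F$ satisfies $(\pi_0d_1-\pi_1d_0)F=0$, and $f_s=\pi_0^{k-s}\pi_1^sF$ is $k$-regular.

A *test pair* for a domain $U$ consists of a connected open set $V\not\subset U$ and a ball $B\subset U\cap V$. We call $U$ a *domain of $k$-regularity* if, for every test pair, some $k$-regular $f$ on $U$ is such that $f|_B$ has no $k$-regular extension to $V$. Equivalently, one $f$ works for all test pairs. Indeed, countably many pairs suffice, and for each pair the extendable functions form a meagre set by the open mapping theorem.

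A real-analytic continuation of a holomorphic function is holomorphic. So by (F1) and (F2), a domain of holomorphy for some $I$ is a domain of $k$-regularity.

### 2.2. The Penrose isomorphism

Let $N=2n+1$, and let $\mathbb P^N$ be the complex projective space of $\mathbb H\oplus\mathbb H^n$. A matrix $M\in\mathbb C^{2n\times2}$ defines a line $\ell_M=\{[\pi:M\pi]\}$. Put
$$Z_U=\bigcup_{x\in U}\ell_x\cong U\times\mathbb P^1,\qquad \tau[\pi:y]=y\pi^{-1}.$$
The set $Z_U=\tau^{-1}(U)$ is open. If $U$ is bounded with smooth boundary, then $Z_U$ has smooth boundary in $\mathbb P^N$. The monogenic hull is $\mathcal H(U)=\{M:\ell_M\subset Z_U\}$; see [Sa, §3].

The following is the Penrose transform (compare [Bas, W1, Sa]). We include a proof valid for arbitrary open sets.

**Proposition 2.1.** *For every open $U$ and $j\ge0$ there is a natural isomorphism*
$$H^{j+1}(Z_U,\mathcal O(-k-2))\cong H^j_k(U).$$
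*For $j=0$ it sends a class $\xi$ to the function $x\mapsto\xi|_{\ell_x}\in H^1(\mathbb P^1,\mathcal O(-k-2))=\mathbb C^{k+1}$.*

*Proof.* In the chart $\pi=(1,\lambda)$, the bundle $T^{0,1}Z_U$ is spanned by the commuting fields $\partial_{\bar\lambda}$ and $\partial_{A1}-\lambda\partial_{A0}$. The other chart is similar. Let $\mathcal A(m)$ be the sheaf of smooth sections of $\mathcal O(m)$ that are holomorphic along each $\ell_x$. By the one-variable $\bar\partial$-lemma with parameters, the complex
$$\big(\mathcal A(m+\bullet)\otimes\Lambda^\bullet,\ \ \pi_0d_1-\pi_1d_0\big)$$
is quasi-isomorphic to the Dolbeault complex. It therefore resolves $\mathcal O(m)$.

The cover $\{\pi_0\ne0\}$, $\{\pi_1\ne0\}$ is acyclic for these sheaves. Laurent expansion shows that the hypercohomology spectral sequence has
$$E_1^{p,t}=C^\infty\big(U,H^t(\mathbb P^1,\mathcal O(m+p))\otimes\Lambda^p\big).$$
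Take $m=-k-2$. Use the bases $\pi_0^{s-l-1}\pi_1^{-s-1}$ of $H^1(\mathcal O(-l-2))$ and $\pi_0^{l-s}\pi_1^s$ of $H^0(\mathcal O(l))$, where $0\le s\le l$. The only nonzero terms are
$$E_1^{p,1}=C^\infty(U,\mathcal V_p)\quad(p\le k),\qquad E_1^{p,0}=C^\infty(U,\mathcal V_{p-1})\quad(p\ge k+2).$$
The first differentials are the $D_j$ with $j\neq k$.

The only other differential is $E_2^{k,1}\to E_2^{k+2,0}$. The operator $\pi_0d_1-\pi_1d_0$ sends $f/(\pi_0\pi_1)$ to the coboundary $d_1f/\pi_1-d_0f/\pi_0$, and sends $d_0f/\pi_0$ to $d_1d_0f$. So this differential is induced by $\pm D_k$, which proves the proposition. ∎

### 2.3. The Levi form upstairs

**Lemma 2.2.** *Let $p\in\partial U$, $|\pi|=1$ and $I=\pi i\pi^{-1}$. The Levi form of $\partial Z_U$ at $[\pi:p\pi]$ is isomorphic to the direct sum of $\mathcal L_{p,I}$ and a form of signature $(1,1)$.*

*Proof.* Let $C=\{c\in\mathbb H:cI=-Ic\}$. To $(v,c)\in\mathbb H^n\oplus C$ associate the holomorphic curve
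$$t\mapsto[\pi+c\pi t:\ p\pi+(pc+v)\pi t],\qquad t\in\mathbb C.$$
Taking its velocity at $0$ identifies $\mathbb H^n\oplus C$, with complex structure $(v,c)\mapsto(vI,cI)$, with the tangent space of $\mathbb P^N$.

Put $s=\pi t\pi^{-1}\in\mathbb R+\mathbb RI$. Since $scs=c|s|^2$, the curve projects under $\tau$ to
$$p+vs(1+cs)^{-1}=p+vs-vc|s|^2+O(|s|^3).$$
Apply $\rho$ and take the Laplacian in $t$. Up to a positive factor, the Levi form of $\rho\circ\tau$ is
$$\rho''(v,v)+\rho''(vI,vI)-4\,d\rho(vc).$$

The complex tangent space of the boundary is given by $d\rho(v)=d\rho(vI)=0$, that is, $v\in T_p^{\mathbb H}\oplus(\nabla\rho)C$. The term $d\rho(vc)$ vanishes for $v\in T^{\mathbb H}_p$, and it pairs $(\nabla\rho)C$ nondegenerately with $C$.

So the complex line $F=\{v=0\}$ is isotropic and not in the radical, and $F^\perp=F\oplus T^{\mathbb H}_p$. The Levi form is therefore the sum of a hyperbolic plane and the form induced on $F^\perp/F$, which is $\mathcal L_{p,I}$. ∎

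## 3. Domains in complex projective space

In this section $W\subsetneq\mathbb P^N$ is open, $N\ge2$, and $h^j(m)=\dim H^j(W,\mathcal O(m))$.

The first lemma turns finiteness into vanishing. Using the Weyl algebra on cohomology is an idea familiar from Lyubeznik [Ly]. The resulting link with topology parallels theorems of Barth and Ogus on complements of subvarieties [Bt, Og].

**Lemma 3.1.** *Fix $j$. If $h^j(m_0)<\infty$ for one $m_0\le-1$, then $h^j(m)=0$ for $-N\le m\le-1$. If $h^j(-N-1)<\infty$, then*
$$h^j(m)=\binom{-m-1}{N}\,h^j(-N-1)\qquad\text{for all }m\le-1.$$

*Proof.* Sections of $\mathcal O(m)$ are homogeneous functions of the coordinates $\zeta_0,\dots,\zeta_N$. Multiplication by $\zeta_a$ and differentiation $\partial_a=\partial/\partial\zeta_a$ are $\mathbb C$-linear sheaf maps. So they act on the spaces $M_m=H^j(W,\mathcal O(m))$. Euler's identity gives
$$\sum_a\zeta_a\partial_a=m\ \text{ on }M_m,\qquad \sum_a\partial_a\zeta_a=m+N\ \text{ on }M_{m-1}.$$
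Hence $M_m$ embeds in $M_{m-1}^{N+1}$ if $m\ne0$, and $M_{m-1}$ embeds in $M_m^{N+1}$ if $m\ne-N$. Finiteness therefore propagates from $m_0$ up to $-1$, and from there down to $-N$. It also propagates from $-N-1$ to all smaller $m$.

When $M_m$ and $M_{m-1}$ are finite-dimensional, $\zeta_a\partial_a$ on $M_m$ and $\partial_a\zeta_a$ on $M_{m-1}$ have the same trace. Summing over $a$ gives
$$m\,h^j(m)=(m+N)\,h^j(m-1).$$
For $-N<m<0$ the two coefficients have opposite signs, so both dimensions vanish. For $m\le-N-1$ the recursion gives the stated formula. ∎

Results of the next type are known; see [Ma]. The proof follows that of [Hö, Theorem 2.6.12].

**Lemma 3.2.** *Suppose $\partial W$ is smooth and its Levi form has everywhere fewer than $r$ negative eigenvalues. Then $W$ has a smooth exhaustion $\varphi$ whose Levi form has at least $N-r+1$ positive eigenvalues outside a compact set.*

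*Proof.* Let $W^*\subset\mathbb C^{N+1}\setminus0$ be the cone over $W$, and let $\Delta$ be the Euclidean distance to its complement. Away from $0$, the Levi form of $\partial W^*$ also has fewer than $r$ negative eigenvalues. The function $\varphi[z]=\log|z|-\log\Delta(z)$ is an exhaustion of $W$, smooth near $\partial W$. Modify it on a compact set to make it smooth.

The Levi form of $\log|z|$ is positive definite on $z^\perp$. So it suffices to show that, for $[z]$ near $\partial W$, the Levi form of $\log\Delta$ is not positive definite on any $r$-dimensional subspace $E$.

If it were, there would be $c>0$ and a holomorphic polynomial $g$ with $g(0)=0$ such that
$$\Delta(z+w)\ge\Delta(z)\,|e^{g(w)}|\,e^{c|w|^2}\qquad(w\in E\text{ small}).$$
Let $z_*\neq0$ be the boundary point nearest to $z$, and put $\Phi(w)=z+w+e^{g(w)}(z_*-z)$. Then $\Phi(0)=z_*$, and the triangle inequality gives $\Delta(\Phi(w))\ge c'|w|^2$ with $c'>0$.

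A defining function $\varrho$ of $W^*$ thus satisfies $\varrho\circ\Phi\le-c''|w|^2$ with $c''>0$. Hence $\Phi'(0)$ maps $E$ injectively onto a complex tangential subspace on which the Levi form is negative definite. This is a contradiction. ∎

**Proposition 3.3.** *Under the hypothesis of Lemma 3.2, suppose also that $H^i(W;\mathbb C)=0$ for $i>N+r$. Then for all $m\le-1$,*
$$h^j(m)=0\quad(j>r),\qquad h^r(m)=\binom{-m-1}{N}\,b_{N+r}(W).$$

*Proof.* By Lemma 3.2 and (AG1), all $h^j(m)$ with $j\ge r$ are finite. By Lemma 3.1 they vanish for $-N\le m\le-1$. The Euler sequences
$$0\to\Omega^p\to\mathcal O(-p)^{\oplus\binom{N+1}{p}}\to\Omega^{p-1}\to0\qquad(1\le p\le N)$$
then give
$$H^j(W,\Omega^{N-s})\cong H^{j+s}(W,\Omega^N)\qquad(j\ge r,\ 0\le s\le N).\tag{1}$$

Consider the spectral sequence $E_1^{p,i}=H^i(W,\Omega^p)\Rightarrow H^{p+i}(W;\mathbb C)$. Let $j\ge r$, and suppose $H^i(W,\Omega^N)=0$ for all $i>j$. This holds when $j\ge N$. By (1), the only possibly nonzero term $E_1^{p,i}$ with $i\ge j$ is $E_1^{N,j}$. No nonzero differential enters or leaves it, and it is the only term of total degree $N+j$. Thus
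$$H^j(W,\Omega^N)\cong H^{N+j}(W;\mathbb C).$$
By descending induction, $H^j(W,\Omega^N)=0$ for $j>r$, and $\dim H^r(W,\Omega^N)=b_{N+r}(W)$. Since $\Omega^N=\mathcal O(-N-1)$, Lemma 3.1 finishes the proof. ∎

We will use the following consequence of the Koszul resolution.

**(K)** Let $Y\subset\mathbb P^N$ be a complete intersection of hypersurfaces whose degrees sum to $e$. Suppose $h^j(m')=0$ for $j\ge r$ and $m-e\le m'\le m$. Then $H^j(W,\mathcal I_Y(m))$ and $H^j(W,\mathcal O_Y(m))$ vanish for $j\ge r$. In particular, $H^{r-1}(W,\mathcal O(m))\to H^{r-1}(W,\mathcal O_Y(m))$ is onto. The same holds with $\mathbb P^N$ in place of $W$.

The next statement is a projective analogue of a theorem of Eastwood and Vigna Suria [EV]. It requires only one line bundle, and only finiteness.

**Proposition 3.4.** *Let $\partial W$ be smooth, $r\ge2$ and $m_0\le-1$. If $h^j(m_0)<\infty$ for all $j\ge r$, then the Levi form of $\partial W$ has everywhere fewer than $r$ negative eigenvalues.*

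*Proof.* By Lemma 3.1, $h^j(m)=0$ for $j\ge r$ and $-N\le m\le-1$. Suppose there are $r$ negative eigenvalues at $o\in\partial W$. Choose affine coordinates $(w,t,y)\in\mathbb C^r\times\mathbb C\times\mathbb C^{N-r-1}$ centred at $o$ in which a defining function satisfies
$$\varrho(w,t,0)=\operatorname{Re}(t-Q(w))-|w|^2+O(|t|^2+|t||w|+|w|^3).$$
Here $Q$ is a holomorphic quadratic form. Put $\Phi_\sigma(w)=(w,Q(w)-\sigma,0)$. For small $\varepsilon>0$,
$$\Phi_\sigma(w)\in W\quad\text{if } |w|\le2\varepsilon,\ \ 0\le\sigma\le\varepsilon,\ \ (\sigma,w)\ne(0,0).\tag{2}$$

Let $Y$ be the complete intersection defined by $y=0$ and by the degree-two homogenization of $t-Q(w)$. Its degrees sum to $e=N-r+1\le N-1$. So (K) applies with $m=-1$, both to $W$ and to $\mathbb P^N$. In particular $H^r(Y,\mathcal O_Y(-1))=0$.

Trivialize $\mathcal O(-1)$ on the affine chart, and let $B=\Phi_0(\{|w|<2\varepsilon\})\subset Y$. Since $H^{r-1}(B,\mathcal O)=0$, the Mayer–Vietoris sequence for $Y=(Y\setminus o)\cup B$ shows that the Bochner–Martinelli class in $H^{r-1}(B\setminus o,\mathcal O)$ extends to $Y\setminus o$. Restrict the extension to $Y\cap W$, which contains $B\setminus o$, and then extend it to $W$ by (K).

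We obtain a smooth $\bar\partial$-closed $\mathcal O(-1)$-valued $(0,r-1)$-form $\xi$ on $W$ for which
$$J(\sigma)=\int_{|w|=\varepsilon}\Phi_\sigma^*\xi\wedge dw_1\wedge\dots\wedge dw_r$$
satisfies $J(0)\ne0$. By (2), $J$ is continuous on $[0,\varepsilon]$. By (2) and Stokes' theorem, $J(\sigma)=0$ for $\sigma>0$. This is a contradiction. ∎

## 4. Proofs of Theorems 1 and 2

### 4.1. Cohomology

**Lemma 4.1.** *Let $U$ be bounded with smooth boundary, and suppose every $\mathcal L_{p,I}$ has at most $q$ negative eigenvalues. Then $b_i(U)=0$ for $i>2n+1+q$. If $q=0$ and $n\ge2$, then also $b_{2n+1}(U)=0$.*

*Proof.* Choose a linear function $\lambda$ whose restriction to $\partial U$ is Morse. By Morse theory on manifolds with boundary (see [La]), $\overline U$ is homotopy equivalent to a complex with one cell for each boundary critical point at which $\nabla\lambda$ points inward. The dimension of the cell is the index of $\lambda|_{\partial U}$. At such a point the Hessian of $\lambda|_{\partial U}$ is a positive multiple of $\rho''|_{T_p\partial U}$. So it suffices to bound the dimension of a real subspace $E\subset T_p\partial U$ on which $\rho''$ is negative definite.

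Put $E_0=E\cap T^{\mathbb H}_p$, so that $\dim E\le\dim E_0+3$. The form $\mathcal L_{p,I}$ is negative definite on the $I$-complex subspace $E_0\cap E_0I$. Hence $2\dim E_0-(4n-4)\le2q$. This gives $\dim E_0\le2n-2+q$ and $\dim E\le2n+1+q$.

Now let $q=0$ and $n\ge2$. Suppose $E_0$ has a real basis $v_1,\dots,v_{2n-2}$. Since $E_0\cap E_0I=0$, this is a complex basis of $(T_p^{\mathbb H},I)$ for every $I$. Thus $v_1\pi,\dots,v_{2n-2}\pi$ is a complex basis of $(T_p^{\mathbb H},i)$ for every $\pi\ne0$. But its determinant is a homogeneous polynomial of degree $2n-2>0$ in $(\pi_0,\pi_1)$, so it has a nontrivial zero. Therefore $\dim E_0\le2n-3$ and $\dim E\le2n$. ∎

*Proof of Theorem 2.* Take $W=Z_U$, $r=q+2$ and $m=-k-2$, and use Proposition 2.1. By Lemma 2.2, the condition on the forms $\mathcal L_{p,I}$ says exactly that the Levi form of $\partial W$ has everywhere fewer than $r$ negative eigenvalues. Proposition 3.4 shows that finiteness implies this condition.

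Conversely, assume the condition. Since $W\cong U\times S^2$, Lemma 4.1 gives $H^i(W;\mathbb C)=0$ for $i>N+r$, and $b_{N+r}(W)=b_{2n+1+q}(U)$. Now apply Proposition 3.3. ∎

Theorem 2 with $q=0$, together with the last assertion of Lemma 4.1, proves that (a), (b) and (c) in Theorem 1 are equivalent.

### 4.2. The monogenic hull

*Proof of (a) ⇒ (d).* We use an argument from the theory of cycle spaces; compare [Bar]. By Lemmas 2.2 and 3.2, $Z_U$ has an exhaustion $\varphi$ whose Levi form has at least $N-1$ positive eigenvalues on some set $\{\varphi>c\}$. The function $\Psi(M)=\max_{\ell_M}\varphi$ is a continuous exhaustion of the bounded open set $\mathcal H(U)$. We claim that it is plurisubharmonic where $\Psi>c$.

Otherwise there are a complex affine line $M(t)$, a locally defined harmonic function $g$ and $\varepsilon>0$ such that $\Psi(M(t))+g(t)+\varepsilon|t|^2$ has a local maximum at a point where $\Psi>c$. Put $\iota(t,[\pi])=[\pi:M(t)\pi]$. Then $\varphi\circ\iota+g+\varepsilon|t|^2$ has a local maximum at a point where $\varphi\circ\iota>c$.

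There the Levi form of $\varphi\circ\iota$ is at most $-\varepsilon|dt|^2$. Any vector in $\ker d\iota$ therefore has $dt=0$, and so is zero, because $\iota(t,\cdot)$ is an embedding. Hence the Levi form of $\varphi$ is nonpositive on a complex $2$-plane, a contradiction.

So $\max(\Psi,c+1)$ is a plurisubharmonic exhaustion of $\mathcal H(U)$. ∎

*Proof of (d) ⇒ (a).* Suppose $\mathcal L_{p,I}$ has a negative eigenvalue. Choose a small ball $B$ with centre $x_0$, internally tangent at $p$, such that $\rho(x)\le-c|x-p|^2$ on $\overline B$ for some $c>0$. Define a $\mathbb C$-linear map by
$$M\pi=x_0\pi-(p-x_0)I\pi i.$$
Then $\tau[\pi:M\pi]=x_0-(p-x_0)IJ$, where $J=\pi i\pi^{-1}$. So $\tau$ embeds $\ell_M$ in $\partial B$, and the point $o\in\ell_M$ with $J=I$ maps to $p$. Thus $\varrho=\rho\circ\tau$ is negative on $\ell_M\setminus o$, and $\varrho|_{\ell_M}$ has a nondegenerate maximum $0$ at $o$.

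In particular, a vector $e_1$ spanning $T_o\ell_M$ is complex tangential and Levi-negative. By Lemma 2.2 there is a second such vector $e_2$, Levi-orthogonal to $e_1$. Work in an affine chart centred at $o$. After normalizing $e_2$ and a transversal vector $e_3$, we have
$$\varrho(ue_1+te_2+se_3)=\operatorname{Re}(s-aut-bt^2)+Q_0(u)-|t|^2+R.$$
Here $a,b\in\mathbb C$, the real quadratic form $Q_0$ is negative definite, and
$$R=O\big(|s|(|s|+|u|+|t|)+|u|^3+|t|^3\big).$$

For small $\sigma$ and $t$, let $\ell_{M(\sigma,t)}$ be the projective closure of the line
$$u\mapsto ue_1+te_2+(aut+bt^2-\sigma)e_3.$$
The matrix $M(\sigma,t)$ is holomorphic in $(\sigma,t)$, and $M(0,0)=M$. If $\sigma\ge0$ and $(\sigma,t)\ne(0,0)$ is small, this line lies in $Z_U$. For small $u$ this follows from the expansion, and on the rest of the line it follows by compactness.

Fix a small $\eta>0$. For small $\sigma>0$ the discs $\{M(\sigma,t):|t|\le\eta\}$ lie in $\mathcal H(U)$. As $\sigma\to0$, their boundaries stay in a compact subset, while their centres tend to $M\notin\mathcal H(U)$. So $\mathcal H(U)$ is not pseudoconvex. ∎

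### 4.3. Extension and domains of regularity

Assume (b). We follow the classical slicing argument; compare [LZ2]. A quaternionic affine subspace $\Lambda$ lifts to a linear subspace $Y\subset\mathbb P^N$ with $Y\cap Z_U=Z_{U\cap\Lambda}$. By (K) with $r=2$, the map
$$H^1(Z_U,\mathcal O(-k-2))\to H^1(Z_{U\cap\Lambda},\mathcal O(-k-2))$$
is onto. By Proposition 2.1 it is the restriction map on $k$-regular functions. This proves the extension statement.

Let $(V,B)$ be a test pair, and let $V_0$ be the component of $U\cap V$ containing $B$. Since $V$ is connected and $V_0\neq V$, there is a segment $[x,p)\subset V_0$ with $p\in V\cap\partial U$. On the line $\Lambda=\{p+(x-p)u:u\in\mathbb H\}$ consider
$$f_s=\partial_{00}^{\,k-s}\partial_{01}^{\,s}|u|^{-2}\qquad(0\le s\le k).$$
This function is $k$-regular for $u\ne0$, because $|u|^{-2}$ is harmonic. For real $u>0$ we have $|f_0|=k!\,u^{-k-2}$. Extend $f$ from $U\cap\Lambda$ to $U$. The extension is unbounded on $[x,p)$, so its restriction to $B$ does not extend to $V$. This completes the proof of Theorem 1. ∎

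### 4.4. Complements

**The inhomogeneous equation in two variables.** Let $U\subset\mathbb H^2$ be bounded and smooth, and suppose $\rho''$ has nonnegative trace on every $T_p^{\mathbb H}$. By Theorem 3(a), this holds whenever $U$ is a domain of regularity. Each $\mathcal L_{p,I}$ then has at most one negative eigenvalue. Applying Theorem 2 with $q=1$ and $q=0$, and Theorem 1, gives a dichotomy: $H^1_k(U)$ is zero if $U$ is totally pseudoconvex, and infinite-dimensional otherwise.

**A domain of regularity on which exactness fails.** Write $x_1=\alpha+\mathbf j\beta$ and let
$$U=\{|x_1|^2+\dots+|x_{n-1}|^2+|x_n+1-\alpha^2-\beta^2|^2<1\}.$$
This is the image of a ball under an $i$-holomorphic automorphism of $\mathbb C^{2n}$. So it is a domain of $k$-regularity, and it has a strictly $i$-plurisubharmonic exhaustion. However, $\mathcal L_{0,\mathbf j}(1,0,\dots,0)=-4$. Hence $\mathcal H(U)$ is not pseudoconvex, and for $n=2$ the space $H^1_k(U)$ is infinite-dimensional. This disproves the other two statements quoted from [Sa].

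**Boundedness is needed.** The domain $\mathbb H^{n-1}\times\{1<|x_n|<2\}$ has $\mathcal L_{p,I}=0$ everywhere. If it satisfied Theorem 1(b), then (K) would give $H^1_2=0$ for the shell $\{1<|x_n|<2\}\subset\mathbb H$. By Theorem 2 that space has dimension one.

## 5. Proof of Theorem 3

Put $m=-k-2$ and $\mathcal F=\mathcal O(m)$.

(a) Let $\iota:Z_U\to\mathbb P^N$ be the inclusion. By Lemma 2.2 and (AG2), at every point of $\ell_p$ the map $\mathcal F\to\iota_*(\mathcal F|_{Z_U})$ is an isomorphism on stalks, and the stalk of $R^1\iota_*(\mathcal F|_{Z_U})$ is zero.

As $V$ runs over the neighbourhoods of $p$, the sets $Z_V$ form a neighbourhood basis of the compact set $\ell_p$. Passing to the limit in the Leray spectral sequence, we find that restriction gives an isomorphism
$$\varinjlim_V H^1(Z_V,\mathcal F)\ \cong\ \varinjlim_V H^1(Z_{U\cap V},\mathcal F).$$
By Proposition 2.1, every $k$-regular function on $U$ agrees, on $U\cap V$ for some $V$, with a $k$-regular function on $V$.

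(b) Let $o\in\ell_p$ correspond to $I$. By Lemma 2.2, the Levi form at $o$ is positive definite on a subspace $E$ of dimension $N-2$. Choose a hyperplane $\Pi\ni o$ whose tangent space meets the complex tangent space of $\partial Z_U$ exactly in $E$. Then $\Pi\cap Z_U$ is strictly pseudoconvex at $o$. The reciprocal $g$ of its Levi polynomial is holomorphic on $\Pi\cap Z_U$ near $o$ and tends to infinity at $o$.

The line $T_o\ell_p$ is complex tangential and isotropic, so it is transversal to $\Pi$. For $x$ in a small neighbourhood $V$ of $p$, the line $\ell_x$ therefore meets $\Pi$ in one point $\sigma(x)$ near $o$. Let $e$ be a frame of $\mathcal O_\Pi(m+1)$ near $o$, and use the connecting map of
$$0\to\mathcal O(m)\to\mathcal O(m+1)\to\mathcal O_\Pi(m+1)\to0.$$
By Proposition 2.1, it turns $e$ into a $k$-regular function $f_e$ on $V$, and $ge$ into a $k$-regular function $f$ on $U\cap V$.

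Restricting the sequence to $\ell_x$ shows that $f(x)=g(\sigma(x))f_e(x)$. It also shows that $f_e(p)\ne0$, since $H^0(\mathbb P^1,\mathcal O(m+1))=0$. Hence $|f(x)|\to\infty$ as $x\to p$. ∎

## 6. Balanced domains and the counterexample

Write $Sp(1)$ for the group of unit quaternions, and $\widehat K_I$ for the $I$-polynomial hull of a compact set $K$.

### 6.1. Proof of Theorem 5

The hull of $K+\overline B_\varepsilon$ contains $\widehat K_I+\overline B_\varepsilon$. Hence $\widehat U_I$ is open, and each of its compact subsets lies in a single $\widehat K_I$ with $K\subset U$. So $\widehat U_I$ is polynomially convex. It is also star-shaped, and is therefore a domain of holomorphy for $I$.

Let $K$ be $Sp(1)$-invariant and $I=\pi i\pi^{-1}$ with $|\pi|=1$. By (F2),
$$x\in\widehat K_I\iff x\pi\in\widehat K_i.\tag{3}$$
Thus $\widetilde U=\{x:x\,Sp(1)\subset\widehat U_i\}$, which is open and balanced. A test pair for $\widetilde U$ is a test pair for some $\widehat U_I$. Since $\widehat U_I$ is a domain of $k$-regularity, so is $\widetilde U$.

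Let $\phi$ be a component of a $k$-regular function on $U$, with homogeneous Taylor terms $\phi_\nu$ at $0$. For $x\in U$, the function $a\mapsto\phi(xa)$ is harmonic near the closed unit ball of $\mathbb H$, by (F1). Its component of degree $\nu$ on $S^3=Sp(1)$ is the spherical harmonic $Y(a)=\phi_\nu(xa)$. The spherical harmonics of degree $\nu$ form a space of dimension $(\nu+1)^2$, so $\|Y\|_\infty\le(\nu+1)\|Y\|_{L^2}$ for the normalized measure. For every $Sp(1)$-invariant compact $K\subset U$ this gives
$$\sup_K|\phi_\nu|\le(\nu+1)\sup_K|\phi|.\tag{4}$$

Define
$$P_{\nu,I}(x)=\frac1{2\pi}\int_0^{2\pi}\phi_\nu(xe^{I\theta})\,e^{-i\nu\theta}\,d\theta .$$
This is the part of $\phi_\nu$ of bidegree $(\nu,0)$ for $I$, so it is an $I$-holomorphic polynomial. We claim that
$$\phi_\nu=(\nu+1)\int_{\mathbb S}P_{\nu,I}\,dI,\tag{5}$$
where $dI$ is normalized area measure.

Under right translation, the spherical harmonics of degree $\nu$ form a sum of irreducible representations of dimension $\nu+1$. On each summand the $\theta$-integral is a projection of rank one. Its average over $I$ commutes with $Sp(1)$ and has trace one. By Schur's lemma the average is $1/(\nu+1)$ times the identity. Applying this to $Y$ and evaluating at $a=1$ proves (5).

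By (4), $|P_{\nu,I}|\le(\nu+1)\sup_K|\phi|$ on $K$, and hence on $\widehat K_I$. So (5) gives
$$|\phi_\nu|\le(\nu+1)^2\sup_K|\phi|\qquad\text{on }\bigcap_I\widehat K_I .$$

Let $K'\subset\widetilde U$ be compact, and choose $t>1$ with $tK'\subset\widetilde U$. The compact set $tK'\,Sp(1)$ lies in $\widehat K_i$ for some invariant compact $K\subset U$. By (3), $tK'\subset\bigcap_I\widehat K_I$. Therefore $|\phi_\nu|\le C(\nu+1)^2t^{-\nu}$ on $K'$.

So $\sum\phi_\nu$ converges locally uniformly on $\widetilde U$ to a harmonic function, which equals $\phi$ near $0$. By analyticity it extends $\phi$, and the extended components satisfy the $k$-Cauchy–Fueter equations. ∎

### 6.2. Proof of Theorem 4

We construct a balanced domain with a boundary point that, for every $I$, is the centre of an $I$-complex disc whose boundary lies in the domain.

We abbreviate "strictly $I$-plurisubharmonic" to "$I$-spsh". We use the standard regularized maximum. It is smooth, it preserves the $I$-spsh property for each $I$, and it equals the maximum wherever the two arguments differ by more than a prescribed small amount. Put
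$$G=\{I\in\mathbb S:|I-i|\ge\delta,\ |I+i|\ge\delta\}.$$

**Step 1: a model.** *There are $u_*\in C^\infty(\mathbb H^{n-1})$, constants $c,\gamma>0$ and $0<r<\frac14$, and a neighbourhood $O$ of $i$ in $\mathbb S$ such that:*

- *$u_*=|y|^2$ for $|y|\ge1$, and $u_*=c+\gamma|y|^2$ for $|y|\le r$;*
- *$u_*$ is $I$-spsh for all $I\in G$;*
- *$u_*(\frac12e_1e^{I\theta})<c$ for all $I\in O$ and all $\theta$, where $e_1=(1,0,\dots,0)$.*

Decompose $y=y'+y''$ orthogonally, with $y'\in e_1\mathbb C$. If $I\ne\pm i$, the plane $e_1\mathbb C$ contains no $I$-complex line, so $|y''|^2$ is $I$-spsh. Since $G$ is compact, for large $A\ge1$ the function
$$v=|y'|^2-8|y'|^4+A|y''|^2$$
is $I$-spsh on the closed unit ball for all $I\in G$.

Choose $\eta>0$ with $|\eta v|<\frac18$ on that ball, and put $w=\frac12+\eta v$. A regularized maximum of $w$ and $|y|^2$ equals $w$ near $\{|y|\le\frac12\}$ and equals $|y|^2$ near $\{|y|=1\}$. Extend it by $|y|^2$ outside the ball.

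On $\{|y|\le\frac14\}$ we have $v\ge\frac12|y|^2$. So $w_1=\frac12+\frac{\eta}{100}(1+|y|^2)$ is smaller than $w$ on $\{|y|=\frac14\}$ and larger than $w$ at $0$. On this smaller ball, replace $w$ by a regularized maximum of $w$ and $w_1$.

The resulting function $u_*$ has the first two properties, with $c=\frac12+\frac\eta{100}$. On the circle $\frac12e_1e^{i\theta}$ it equals $\frac12-\frac\eta4<c$. The third property follows by continuity.

**Step 2: nesting.** Choose $a_1,\dots,a_L\in Sp(1)$ such that the sets $a_lOa_l^{-1}$ cover $\mathbb S$. Start with $|y|^2$ and $c_0=0$. Before stage $l$ the function equals $c_{l-1}+\gamma^{l-1}|y|^2$ on $\{|y|\le r^{l-1}\}$. Replace it on that ball by
$$c_{l-1}+\gamma^{l-1}r^{2(l-1)}\,u_*(ya_l/r^{l-1}).$$
The new function is smooth. It equals $c_l+\gamma^l|y|^2$ on $\{|y|\le r^l\}$, for some $c_l>c_{l-1}$.

For $I\in a_lOa_l^{-1}$, the new function is less than $c_l$ on a circle of radius $\frac12r^{l-1}$, centred at $0$ in an $I$-complex line. Later stages do not change the values on this circle. After stage $L$, subtract $c_L$. We obtain a smooth function $u$ with three properties:

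1. $u(0)=0$, and $u=|y|^2-c_L$ for $|y|\ge1$.
2. On the shell $r^l\le|y|\le r^{l-1}$, $u$ is $I$-spsh for all $I\in a_lGa_l^{-1}$. On $|y|\le r^L$ it is strictly convex.
3. For each $I\in\mathbb S$ there is $v_I\ne0$ with $u(v_Ie^{I\theta})<0$ for all $\theta$.

**Step 3: homogenization.** For $(y,t)\in\mathbb H^{n-1}\times\mathbb H$ and small $\varepsilon>0$, put
$$h(y,t)=|t|^2\big(1+\varepsilon^2u(yt^{-1}/\varepsilon)\big).$$
Where $|y|\ge\varepsilon|t|$, this is the positive definite quadratic form $|y|^2+(1-c_L\varepsilon^2)|t|^2$. That formula defines $h$ also for $t=0$. For small $\varepsilon$, $h$ is smooth and positive away from $0$, and $h(xa)=|a|^2h(x)$ for all $a\in\mathbb H$.

We have $h=|t|^2+\varepsilon^2\Gamma(y/\varepsilon,t)$, where $\Gamma(y,t)=|t|^2u(yt^{-1})$ does not depend on $\varepsilon$. So at the points $(\varepsilon y,1)$ with $|y|\le1$, the Hessian of $h$ on a vector $(\xi,b)$ is
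$$u''_y(\xi,\xi)+2|b|^2+O(\varepsilon)(|\xi|^2+|b|^2),$$
uniformly in $y$. Use property 2, compactness and the homogeneity of $h$. For small $\varepsilon$ we conclude:

(∗) At every $x\ne0$, $h$ is $I$-spsh for all $I$ in some conjugate of $G$, with a uniform positive lower bound on the Levi forms.

The domain $U=\{h<1\}$ is bounded and balanced, and its boundary is smooth by Euler's identity. Assertion (a) follows from (∗).

The point $p=(0,1)$ lies on $\partial U$. By property 3, for each $I$ the circle $\{(v_Ie^{I\theta},1)\}$ lies in $U$. It bounds an $I$-complex affine disc centred at $p$. Hence $p\in\widehat U_I$ for every $I$, so $p\in\widetilde U\setminus U$. Theorem 5 gives (c).

Every quaternionic line is $I$-complex for all $I$. So by (∗), $h$ is strictly subharmonic on quaternionic affine lines away from $0$. Let $\tilde h$ be a regularized maximum of $h$ and $\kappa(1+|x|^2)$, with $\kappa>0$ small, equal to the second function near $0$ and to $h$ near $\partial U$. Then $-\log(1-\tilde h)$ is an exhaustion as in (b).

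**Step 4: analytic boundary.** By compactness of $\mathbb S$, the circles above can be chosen in one compact subset of $U$. Approximate $h$ on the unit sphere, in the $C^2$ norm, by an $Sp(1)$-invariant polynomial. Extend the approximation homogeneously of degree two, and normalize it to equal $1$ at $p$.

For a close enough approximation, (∗) still holds and the circles still lie in the sublevel set $\{h<1\}$. The arguments of Step 3 apply unchanged, and the new domain has real-analytic boundary. ∎
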